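\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amsthm,amssymb,stmaryrd,enumitem}

\newcommand{\myparagraph}[1]{\par\smallskip\noindent\textbf{#1.}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\tr}[2]{\xrightarrow{#1\mid #2}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\EXP}{\textup{\textsc{EXPtime}}}
\newcommand{\acc}{\mathsf{acc}}
\newcommand{\test}[1]{\mathsf{t}_{#1}}

\title{On Delay and Regret Determinization without Joker Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

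\begin{document}
\maketitle

\begin{abstract}
Filiot, Jecker, Lhote, P\'erez and Raskin proved that $r$-regret and $k$-delay
determinizability of max-plus automata are \EXP-complete, that the existence of
a regret bound $r$ is decidable in \EXP, and that a delay bound $k$ exists
exactly when the automaton is determinizable. We give a short proof of all these
results. We let a run jump, for a fixed fee, to any state reachable on the
prefix read so far. The resulting function is always computed by a deterministic
automaton. If the regret is bounded, then for a fee that does not depend on the
bound, jumping never pays. This observation replaces the Joker game and the
energy games with resets of the original proof, and it yields all three upper
bounds. Both lower bounds come from a single encoding of a classical formula
game.
\end{abstract}

\section{Introduction}

\myparagraph{Weighted automata}
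A max-plus automaton is a finite automaton with integer weights on its
transitions. It maps a word to the largest total weight of an accepting run on
that word. Some of these automata have no deterministic equivalent. Whether one
can decide if an equivalent exists was open for decades, until Almagor, Arbel
and Sheinvald gave an algorithm~\cite{AAS25} and then a primitive recursive
complexity bound~\cite{AAS26}.

\myparagraph{Bounded-delay \& regret determinizers}
Filiot, Jecker, Lhote, P\'erez and Raskin~\cite{FJLPR17} studied two restricted
forms of determinization. A \emph{$k$-delay determinizer} computes the exact
function, and on each accepted word its running sums stay within $k$ of those of
some best run. An \emph{$r$-regret determinizer} builds a run of the given
automaton letter by letter, and this run must end at most $r$ below the best
one. Their main results are as follows.
\begin{enumerate}[label=(\Alph*)]
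\item Deciding $r$-regret determinizability is \EXP-complete, and it is hard for
each fixed $r\ge1$. Deciding whether some $r$ works is in \EXP, and when one
does, the automaton is determinizable.
\item Deciding $k$-delay determinizability is \EXP-complete, and it is hard for
each fixed $k\ge0$. Some $k$ works if and only if the automaton is
determinizable.
\end{enumerate}
The hardest part is the upper bounds in (A). For these, \cite{FJLPR17} develops
energy games with resets and proves their positional determinacy through
first-cycle games. It then defines a quantitative Joker game, proves that its
winning region is transitive, and deduces that a truncated subset construction
is correct. Two further energy games decide the two regret questions.

\myparagraph{Contributions}
We reprove (A) and (B) in full
(Theorems~\ref{thm:regret-upper}--\ref{thm:delay-lower}). The upper bounds take
three steps.
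\begin{enumerate}
\item If one state simulates another with some finite credit, then a small
credit suffices (Lemma~\ref{lem:sim}). This is a standard fact, which we prove.
\item Allowing runs to jump for a fee $B$ gives a deterministic automaton
$\cM_B$ that \emph{over}-approximates the input (Lemma~\ref{lem:monitor}).
\item If the regret is bounded, then $\cM_B$ is exact for an explicit $B$
(Lemma~\ref{lem:key}). This is the main new step.
\end{enumerate}
The algorithm computes the least credit with which the input simulates $\cM_B$.
It never has to test whether $\cM_B$ is exact, since a run that ends at most $r$
below an over-approximation also ends at most $r$ below the true value. The same
algorithm decides the delay problem, without the polynomial-time procedure for
$r=0$ that \cite{FJLPR17} imports from~\cite{AKL10}.

The original lower bounds use countdown games, simulated by binary adders, and
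uniformization of transducers. We derive both from a formula game of Stockmeyer
and Chandra~\cite{SC79}. The hardness of that game is the only result we use
without proof.

\begin{example}
Take two states, both initial and final, each with loops on $a$ and $b$. Let the
first count the $a$'s and the second count the $b$'s. The word $a^mb^m$ has
value $m$, while a run that jumps in the middle earns $2m-B$. Jumping thus pays
for every fee, and Lemma~\ref{lem:key} shows that no regret bound exists.
\end{example}

\myparagraph{Other related works}
We know of no proof of (A) or (B) other than the original one. The complexity
bound in (A) is used as a black box in~\cite{FLW20}, and the token games
of~\cite{BL23} address regret zero.

Several of our ingredients are borrowed. Simulations between weighted automata
are studied in~\cite{CDH10,UH17}, and Lemma~\ref{lem:sim}(a) is a finite-word
version of the energy progress measures of~\cite{BCDGR11}. The automaton $\cM_B$
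is a variant of Mohri's subset construction~\cite{Moh97}: where \cite{FJLPR17}
discards runs that lag behind, we round their weights up. Rounding also appears
in approximate determinization~\cite{AKL13}. Resolving non-determinism by
simulating a deterministic automaton goes back to~\cite{HP06} and is the last
step in~\cite{FJLPR17} as well. Our jumps resemble the Joker moves
of~\cite{KS15}, although they serve to define a function and we solve no game
with such moves. The reduction from delay to zero regret is that
of~\cite{FJLPR17}, with its two constructions merged. Storing a game position in
the competing runs, as our lower bounds do, follows~\cite{HPR17,FJLPR17}.

\section{Preliminaries}

\myparagraph{Automata}
An \emph{automaton} $\cN=(Q,I,A,\Delta,w,F)$ has a finite set of states $Q$,
initial states $I$, final states $F$, a finite alphabet $A$, transitions
$\Delta\subseteq Q\times A\times Q$ and weights $w:\Delta\to\mathbb Z$. We write
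$q\tr{a}{y}q'$ for a transition of weight $y$. The automaton is
\emph{deterministic} if it has one initial state and at most one transition per
state and letter. The \emph{value} $w(\rho)$ of a run is the sum of its weights,
and its \emph{running sums} are the values of its prefixes. A run is
\emph{initial} if it starts in $I$, and \emph{accepting} if it also ends in $F$.
Let $R(u)$ be the set of states in which the initial runs of $\cN$ on $u$ end.

Let $\sem\cN_q(v)$ be the largest value of a run on $v$ from $q$ to $F$, or
$-\infty$ if there is none, and let $\sem\cN=\max_{q\in I}\sem\cN_q$. An
accepting run on $v$ is \emph{maximal} if its value is $\sem\cN(v)$. Functions
are compared pointwise. Automata with the same function are \emph{equivalent},
and an automaton with a deterministic equivalent is \emph{determinizable}.

An automaton is \emph{co-accessible} if every state can reach a final state.
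Deleting the states that cannot do so leaves the accepting runs unchanged. All
numbers in the input are written in binary, and bounds on weights refer to
absolute values. We exclude inputs that accept no word, for which all our
questions are trivial.

\myparagraph{Determinization with delay}
Two runs on the same word are \emph{$k$-close} if their running sums differ by
at most $k$ at every position. A \emph{$k$-delay determinizer} of $\cN$ is an
equivalent deterministic automaton each of whose accepting runs is $k$-close to
a maximal accepting run of $\cN$.

\myparagraph{Determinization with regret}
A \emph{homomorphism} from $\cD$ to $\cN$ is a map on states that preserves
initial states, final states, and transitions with their letters and weights. An
\emph{$r$-regret determinizer} of $\cN$ is a deterministic automaton $\cD$ that
has a homomorphism to $\cN$ and satisfies $\sem\cN\le\sem\cD+r$. The
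homomorphism gives $\sem\cD\le\sem\cN$, so the two automata accept the same
words.

For $k,r\in\mathbb N$, an automaton is \emph{$k$-delay} or \emph{$r$-regret
determinizable} if it has a determinizer of that kind. Its \emph{regret} is the
least $r$ for which it is $r$-regret determinizable, or $\infty$ if there is
none.

\myparagraph{Simulations}
Let $\cH$ and $\cN$ be automata with state sets $P$ and $Q$, where $\cN$ is
co-accessible. Let $W\ge1$ be an integer bounding the weights of both, and put
\[
  K=2|P||Q|W .
\]
A \emph{simulation of $\cN$ by $\cH$} is a map
$c:P\times Q\to\mathbb Z\cup\{\infty\}$ such that, whenever $c(p,q)$ is finite,
\begin{enumerate}[label=(S\arabic*),leftmargin=3em]
\item if $q$ is final, then $p$ is final and $c(p,q)\ge0$;
\item every transition $q\tr{a}{y}q'$ of $\cN$ has an \emph{answer}
$p\tr{a}{x}p'$ in $\cH$ with $c(p',q')\le c(p,q)+x-y$.
\end{enumerate}
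Think of $c(p,q)$ as a credit with which $p$ can keep up with $q$. By iteration,
(S2) also holds for runs in place of transitions. Together with (S1), this gives
\begin{equation}\label{eq:sound}
  \sem\cN_q\le\sem\cH_p+c(p,q)\qquad\text{whenever $c(p,q)$ is finite.}
\end{equation}

\begin{lemma}\label{lem:sim}
There is a least simulation $c^*$ of $\cN$ by $\cH$, and the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The finite values of $c^*$ lie in $[-K,K]$, and $c^*$ is computable in
time polynomial in $K$ and $|A|$.
\item Let $\mu$ be a homomorphism from a deterministic automaton $\cD$ to $\cH$.
If $\sem\cN_q\le\sem\cD_s+C$ for an integer $C$, then $c^*(\mu(s),q)\le C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Applying~\eqref{eq:sound} to a shortest word accepted from $q$ shows that every
simulation is bounded below by $-K$. So the pointwise minimum $c^*$ of all
simulations, which include the constant $\infty$, exists. It is a simulation: at
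each pair, use the answers of a simulation that attains the minimum there.

(a) Suppose that $c^*$ has a finite value above $K$. The other $|P||Q|-1$ values
miss one of the $|P||Q|$ intervals $(t,t+2W]$ with $t=0,2W,\dots,K-2W$. Subtract
$1$ from all finite values above this interval. This preserves (S1). An
inequality in (S2) could break only if the value at $(p,q)$ is lowered and the
value at $(p',q')$ is not. But then the former is still at least $t+2W$ and the
latter is at most $t$, while $x-y\ge-2W$. We have found a smaller simulation, a
contradiction.

To compute $c^*$, start from the constant $c=-K$. While (S1) or (S2) fails at a
pair with finite value, add $1$ to that value, replacing $K+1$ by $\infty$. This
maintains $c\le c^*$, because under that inequality neither condition can fail
at a pair where $c$ and $c^*$ agree. After at most $|P||Q|(2K+1)$ steps $c$ is a
simulation, so $c=c^*$.

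(b) Let $c(p,q)$ be the least integer $C$ such that $\sem\cN_q\le\sem\cD_s+C$
for some $s\in\mu^{-1}(p)$, or $\infty$ if there is none. This is well defined
because $\sem\cN_q$ takes a finite value. It suffices to show that $c$ is a
simulation. Let $s$ witness $c(p,q)=C$. Evaluating at the empty word gives (S1).
For a transition $q\tr{a}{y}q'$ and any word $v$,
\[
  y+\sem\cN_{q'}(v)\le\sem\cN_q(av)\le\sem\cD_s(av)+C .
\]
The left side is finite for some $v$, so $\cD$ has a transition $s\tr{a}{x}s'$.
By determinism $\sem\cD_s(av)=x+\sem\cD_{s'}(v)$. Hence
$c(\mu(s'),q')\le C+x-y$, which is (S2).
\end{proof}

\myparagraph{A deterministic over-approximation}
Fix a fee $B\in\mathbb N$. A \emph{jumping run} of $\cN$ on $u$ is a sequence of
runs $\rho_0,\dots,\rho_j$ on possibly empty words $u_0,\dots,u_j$, where
$u=u_0\cdots u_j$ and each $\rho_i$ starts in $R(u_0\cdots u_{i-1})$. In
particular, $\rho_0$ is initial. Its value is $\sum_i w(\rho_i)-jB$, and it is
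accepting if $\rho_j$ ends in $F$. Initial runs are the case $j=0$.

A \emph{vector} is a map $g:Q\to\mathbb Z\cup\{-\infty\}$. Let $g_\varepsilon$
be $0$ on $I$ and $-\infty$ elsewhere, and define the vector $g\cdot a$ by
\[
  (g\cdot a)(q')=\max\{g(q)+y : q\tr{a}{y}q'\}.
\]

\begin{lemma}\label{lem:monitor}
Let $\cN$ be co-accessible, with $n$ states and weights bounded by $W$. There is
a co-accessible deterministic automaton $\cM_B$ that maps each word to the
largest value of an accepting jumping run on it. In particular,
$\sem\cN\le\sem{\cM_B}$. It has at most $(2B+2)^n$ states and weights bounded by
$B+W$, and it can be built in time polynomial in these bounds and $|A|$.
\end{lemma}
\begin{proof}
Let $g_u(q)$ be the largest value of a jumping run on $u$ that ends in $q$. It
is finite exactly when $q\in R(u)$. Write $\lceil g\rceil$ for the result of
raising to $\max g-B$ every finite entry of $g$ below that number. A jumping run
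on $ua$ consists of a jumping run on $u$, a transition, and some jumps, of which
at most one is useful. Therefore $g_{ua}=\lceil g_u\cdot a\rceil$.

This update commutes with adding a constant to all entries, so we may store
$g_u$ up to a constant. Let $\nu(g)=\max_{q\in F}g(q)$ if this is finite, and
$\nu(g)=\max g$ otherwise. The states of $\cM_B$ are the vectors $g$ with
$\nu(g)=0$ whose finite entries lie in $[-B,B]$. The initial state is
$g_\varepsilon$, and $g$ is final if it has a finite entry in $F$. Whenever
$g'=\lceil g\cdot a\rceil$ has a finite entry, there is a transition
\[
  g\tr{a}{\nu(g')}g'-\nu(g').
\]
Its target is a state, because the finite entries of $g'$ differ by at most $B$.
These entries, and hence $\nu(g')$, lie in $[-B-W,B+W]$. By induction, $\cM_B$
has an initial run on $u$ exactly when $R(u)\ne\emptyset$, and this run ends in
$g_u-\nu(g_u)$ with value $\nu(g_u)$. So $\cM_B$ computes the stated function.
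Finally, if $g(q)$ is finite, then every word accepted from $q$ is accepted from
$g$, so $\cM_B$ is co-accessible.
\end{proof}

\section{Deciding $r$-regret determinizability}

We treat regret first, since the delay problem will be reduced to it.

\subsection{Upper bound}

\begin{theorem}\label{thm:regret-upper}
The regret of an automaton is computable in exponential time. Hence $r$-regret
determinizability is in \EXP, both for a given $r$ and when $r$ is existentially
quantified. An automaton of finite regret, with $n$ states and weights bounded
by $W\ge1$, has a deterministic equivalent with at most $(16n^2W+2)^n$ states.
\end{theorem}

Throughout this subsection, $\cH$ and $\cN$ are \emph{equivalent} automata,
$\cN$ is co-accessible with $n$ states, and $K$ is defined from $\cH$ and $\cN$
as above. We study the regret of $\cH$, but build $\cM_B$ from $\cN$. For
Theorem~\ref{thm:regret-upper} one may think of $\cH=\cN$. In
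Section~\ref{sec:delay}, $\cH$ will be exponentially larger than $\cN$.

\myparagraph{Jumping does not pay}
The idea is to restrict $\cH$ to the transitions that some fixed determinizer
uses. After \emph{any} initial run of the restricted automaton, the current
state simulates every competing state with a finite credit. By
Lemma~\ref{lem:sim}(a) this credit is small, so the fee for a jump covers it.

\begin{lemma}\label{lem:key}
If $\cH$ has finite regret, then $\sem{\cM_{4K}}=\sem\cN$.
\end{lemma}
\begin{proof}
Let $\cD$ be an $r$-regret determinizer of $\cH$, with homomorphism $\mu$ and
initial state $s_0$. We may assume that all its states are reachable. Let $\cU$
be the subautomaton of $\cH$ formed by the images of the states and transitions
of $\cD$, with $\mu(s_0)$ as its only initial state. Then $\mu$ is also a
homomorphism to $\cU$. Let $c^*$ be the least simulation of $\cN$ by $\cU$. We
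first prove:
\begin{equation}\label{eq:claim}
  \text{if an initial run of $\cU$ on $u$ ends in $p$, and $q\in R(u)$, then }
  |c^*(p,q)|\le K .
\end{equation}

Write $f\preceq f'$ if $f\le f'+C$ for some integer $C$, and let
$f_u(v)=\sem\cN(uv)$. Observe that $\mu(t)=\mu(s)$ implies
$\sem\cD_t\preceq\sem\cD_s$. Indeed, suppose that $\cD$ reaches $s$ on a word
$u'$ with value $z$. The image of this run can be continued by the image of any
run from $t$, so for all $v$,
\[
  z+\sem\cD_t(v)\le\sem\cH(u'v)\le z+\sem\cD_s(v)+r .
\]

Next we show, by induction on $u$, that $f_u\preceq\sem\cD_s$ whenever an
initial run of $\cU$ on $u$ ends in $\mu(s)$. For the empty word,
$\mu(s)=\mu(s_0)$ and $f_\varepsilon\preceq\sem\cD_{s_0}\preceq\sem\cD_s$. For a
word $ua$, the last transition of the run is the image of some $t\tr{a}{x}t'$
with $\mu(t')=\mu(s)$. By induction $f_u\preceq\sem\cD_t$. Since
$\sem\cD_t(av)=x+\sem\cD_{t'}(v)$, we get
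$f_{ua}\preceq\sem\cD_{t'}\preceq\sem\cD_s$.

In the situation of~\eqref{eq:claim}, write $p=\mu(s)$. Then
$\sem\cN_q\preceq f_u\preceq\sem\cD_s$, so $c^*(p,q)$ is finite by
Lemma~\ref{lem:sim}(b). As $\cU$ is a subautomaton of $\cH$,
Lemma~\ref{lem:sim}(a) gives~\eqref{eq:claim}.

Now let $\rho_0,\dots,\rho_j$ be an accepting jumping run on a word $u$, with
$j\ge1$. Starting from $\mu(s_0)$, we answer $\rho_0,\dots,\rho_j$ in turn by
consecutive runs $\pi_0,\dots,\pi_j$ of $\cU$. Suppose that the answers so far
end in $p$, and that $\rho_i$ leads from $q$ to $q'$. By~\eqref{eq:claim},
$c^*(p,q)\le K$. So (S2) provides a run $\pi_i$ on the same word as $\rho_i$,
from $p$ to some $p'$, such that $c^*(p',q')$ is finite and
\[
  w(\pi_i)\ge w(\rho_i)+c^*(p',q')-c^*(p,q)\ge w(\rho_i)-2K .
\]
By (S1), $\pi_j$ ends in a final state. The answers thus form an accepting run
of $\cH$, and
\[
  \sem\cN(u)=\sem\cH(u)\ge\sum_i w(\rho_i)-2K(j+1)\ge\sum_i w(\rho_i)-4Kj .
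\]
Hence, with fee $4K$, no accepting jumping run on $u$ has a value above
$\sem\cN(u)$.
\end{proof}

\myparagraph{The algorithm}
One simulation now determines the regret.

\begin{proposition}\label{pro:algo}
Given $\cH$ and $\cN$, the regret of $\cH$ is computable in time polynomial in
$K^n$ and $|A|$.
\end{proposition}
\begin{proof}
Build $\cM=\cM_{4K}$ and compute the least simulation $c^*$ of $\cM$ by $\cH$.
Lemmas~\ref{lem:monitor} and~\ref{lem:sim}(a) give the time bound. We show that
$\cH$ is $r$-regret determinizable if and only if
$c^*(p_0,g_\varepsilon)\le r$ for some initial state $p_0$ of $\cH$.

If $\cD$ is an $r$-regret determinizer of $\cH$, then
$\sem\cM=\sem\cH\le\sem\cD+r$ by Lemma~\ref{lem:key}. Apply
Lemma~\ref{lem:sim}(b) to the initial states of $\cD$ and $\cM$.

Conversely, suppose that $c^*(p_0,g_\varepsilon)\le r$. Define a deterministic
automaton $\cD$ on the pairs $(p,g)$ where $c^*$ is finite. Its initial state is
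$(p_0,g_\varepsilon)$, and $(p,g)$ is final if $g$ is. For each state $(p,g)$
and each transition $g\tr{a}{y}g'$, choose one answer $p\tr{a}{x}p'$ and add
$(p,g)\tr{a}{x}(p',g')$. By (S1), the first projection is a homomorphism to
$\cH$. The automata $\cD$ and $\cM$ accept the same words. Summing (S2) along an
accepting run and using (S1) at its end gives
$\sem\cD+r\ge\sem\cM\ge\sem\cN=\sem\cH$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regret-upper}]
Let $\cH$ be the given automaton and $\cN$ its co-accessible part. If $\cH$ has
$n$ states, then $K\le2n^2W$, so Proposition~\ref{pro:algo} runs in exponential
time. The last claim follows from Lemmas~\ref{lem:monitor} and~\ref{lem:key}.
\end{proof}

\subsection{Lower bound}\label{sec:game}

\begin{theorem}\label{thm:regret-lower}
For each fixed $r\ge1$, $r$-regret determinizability is \EXP-hard.
\end{theorem}

\myparagraph{A formula game}
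An instance of the game $G_6$ consists of a CNF formula $\Phi$ over variables
$Z=X\uplus Y$ and an initial assignment. Adam and Eve move alternately, Adam
first.\footnote{Instances in which Eve starts can be handled by forcing Adam to
pass first. Give the automaton $\cE$ below a fresh initial state that acts like
$\iota$ on $x_0$ and goes to $\top$ on all other letters.} In a move, Adam flips
at most one variable of $X$, or Eve flips at most one variable of $Y$. Adam wins
if $\Phi$ is ever true, and Eve wins otherwise. Deciding the winner is
\EXP-complete~\cite{SC79}.

We model passing as flipping a fresh variable $x_0\in X$ or $y_0\in Y$. We add
the clauses $x_0\vee\neg x_0$ and $y_0\vee\neg y_0$, so that no literal belongs
to every clause. Since Adam can pass, it suffices to evaluate $\Phi$ after his
moves. For $u\in Z^*$, a literal is \emph{true after $u$} if it holds once the
flips listed in $u$ are applied to the initial assignment.

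\myparagraph{From formulas to automata}
We use two unweighted automata over $Z$. The states of $\cT$ are the literals,
and the initially true ones are initial. The letter $z$ exchanges $z$ and
$\neg z$ and fixes the other literals. So $\cT$ reaches on $u$ exactly the
literals true after $u$.

The automaton $\cE$ has an initial state $\iota$, a state $\top$, and a state
$(y,C)$ for each $y\in Y$ and each clause $C$. Its transitions are
\[
  \iota\xrightarrow{x}(y,C)\xrightarrow{y}\iota
  \qquad\text{for all $x\in X$, $y\in Y$ and clauses $C$,}
\]
and every other combination of a state and a letter leads to $\top$. In $(y,C)$,
Eve announces her move $y$ and claims that $C$ is false. We say that $(y,C)$
\emph{exposes} the literals of $C$. The other states expose nothing.

A \emph{resolver} is a map $\sigma$ from $Z^*$ to the states of $\cE$ such that
$\sigma(\varepsilon)$ is initial and $\sigma(u)\xrightarrow{z}\sigma(uz)$ is a
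transition for all $u$ and $z$. It is \emph{safe} if, for all $u$, the literals
exposed by $\sigma(u)$ are false after $u$. It is \emph{finite-state} if it is
computed by a deterministic finite automaton with states labelled by states of
$\cE$.

\begin{lemma}\label{lem:resolver}
If there is a safe resolver, then Eve wins. If Eve wins, then there is a
finite-state safe resolver.
\end{lemma}
\begin{proof}
Let $\sigma$ be safe. After a play $u$ ending in a move of Adam, Eve reads
$\sigma(u)=(y,C)$ and flips $y$, which takes $\sigma$ back to $\iota$. The
clause $C$ shows that $\Phi$ is false after $u$, so she wins.

If Eve wins, let the resolver remember the state of $\cE$ and the current
assignment. It maintains that, in state $\iota$, the assignment is winning for
Eve with Adam to move. On reading $x\in X$ there, it can therefore choose a
clause $C$ that is now false and a reply $y$ that keeps the position winning.
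All its other moves are forced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regret-lower}]
Take the disjoint union of $\cE$ and $\cT$, with all weights $0$. Add a state
$\acc$, which is the only final state, and a test letter $\test\ell$ for each
literal $\ell$. Add the transition $\ell\tr{\test\ell}{r+1}\acc$. From each
state $p$ of $\cE$, add a $\test\ell$-transition to $\acc$, of weight $0$ if $p$
exposes $\ell$ and of weight $1$ otherwise. The resulting automaton is built in
polynomial time, and it accepts exactly the words $u\test\ell$ with $u\in Z^*$.

The value of $u\test\ell$ is $r+1$ if $\ell$ is true after $u$, and is at most
$1\le r$ otherwise. So an accepting run through $\cE$ loses more than $r$
exactly when $\ell$ is true after $u$ and is exposed by the state reached on
$u$. A finite-state safe resolver, extended with the test transitions, is
therefore an $r$-regret determinizer.

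Conversely, the initial state of an $r$-regret determinizer cannot be mapped to
a literal $\ell$, because the word $\test{\neg\ell}$ must be accepted. It is
thus mapped into $\cE$. The determinizer has a run on every $u\in Z^*$, so it
defines a resolver, which is safe by the previous paragraph.
Lemma~\ref{lem:resolver} concludes the proof.
\end{proof}

\section{Deciding $k$-delay determinizability}\label{sec:delay}

The notion of a $k$-delay determinizer depends only on accepting runs. In the
next two subsections we may thus assume that $\cN$ is co-accessible.

\subsection{Completeness for determinization}

\begin{theorem}\label{thm:complete}
An automaton is determinizable if and only if it is $k$-delay determinizable for
some $k$.
\end{theorem}
\begin{proof}
One direction is immediate. For the other, let $\cD$ be a deterministic
equivalent of $\cN$. Let $c^*$ be the least simulation of $\cN$ by $\cD$, with
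its bound $K$. Cut a maximal accepting run of $\cN$ on a word $uv$ after $u$,
where it is in state $q$ with running sum $y$. Let $\cD$ reach $s$ on $u$ with
value $x$. Then $\sem\cN_q\le\sem\cD_s+x-y$, and at $v$ both sides are finite
and equal. Lemma~\ref{lem:sim}(b), with the identity homomorphism,
and~\eqref{eq:sound} give $c^*(s,q)=x-y$. Hence $|x-y|\le K$, and $\cD$ is a
$K$-delay determinizer.
\end{proof}

\subsection{Upper bound}

\begin{theorem}\label{thm:delay-upper}
Given an automaton and $k$, deciding $k$-delay determinizability is in \EXP.
\end{theorem}

\myparagraph{Window construction}
Let $\cN$ have $n$ states and weights bounded by $W\ge1$. We define an automaton
$\cH$ that guesses its own weights and tracks the best runs of $\cN$ that stay
$k$-close to it. Its states are the vectors that have a finite entry and whose
finite entries lie in $[-k,k]$. The initial state is $g_\varepsilon$, and $g$ is
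final if $g(q)=0$ for some $q\in F$.

For a state $g$, a letter $a$ and an integer $d$, obtain $g'$ from
$g\cdot a-d$ by replacing all entries outside $[-k,k]$ with $-\infty$. If $g'$
has a finite entry, add the transition $g\tr{a}{d}g'$. In that case
$|d|\le2k+W$, and for fixed $g$ and $a$, each of $d$ and $g'$ determines the
other.

\begin{lemma}\label{lem:window}
The automata $\cH$ and $\cN$ are equivalent, and $\cN$ is $k$-delay
determinizable if and only if $\cH$ has regret $0$.
\end{lemma}
\begin{proof}
We use two properties of $\cH$.
\begin{enumerate}[label=(\roman*)]
\item If an initial run of $\cH$ of value $x$ ends in $g$, and $g(q)$ is finite,
then some $k$-close initial run of $\cN$ ends in $q$ with value $x+g(q)$.
\item Let a maximal accepting run of $\cN$ on $a_1\cdots a_m$ have states
$q_0,\dots,q_m$ and running sums $y_0,\dots,y_m$. Let $x_0,\dots,x_m$ be
integers with $x_0=0$, $x_m=y_m$ and $|x_i-y_i|\le k$. Then $\cH$ has an
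accepting run on the same word with running sums $x_0,\dots,x_m$.
\end{enumerate}
Property (i) follows by induction on the run, choosing a transition that attains
the maximum in $g\cdot a$. For (ii), we construct states $g_i$ with
$g_i(q_i)=y_i-x_i$, starting from $g_0=g_\varepsilon$. Given $g_i$, the number
$x_i+(g_i\cdot a_{i+1})(q_{i+1})$ is at least $y_{i+1}$. By (i), it is the value
of an initial run on $a_1\cdots a_{i+1}$ ending in $q_{i+1}$, so by maximality
it equals $y_{i+1}$. The transition of weight $x_{i+1}-x_i$ therefore exists and
leads to a suitable $g_{i+1}$. Finally, $g_m(q_m)=0$, so $g_m$ is final.

Now (i) gives $\sem\cH\le\sem\cN$, and (ii) with $x_i=y_i$ gives the reverse
inequality. Let $\cD$ be a $0$-regret determinizer of $\cH$. It is equivalent to
$\cN$. By (i), each of its accepting runs is $k$-close to an accepting run of
$\cN$ of the same value. So $\cD$ is a $k$-delay determinizer of $\cN$.

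Conversely, let $\cD$ be a $k$-delay determinizer of $\cN$. Take the product of
$\cD$ and $\cH$, synchronized on both letters and weights. A transition carries
the common weight, and a pair is final if both components are. This product is
deterministic and projects homomorphically to $\cH$. By (ii) it is equivalent to
$\cN$, so it is a $0$-regret determinizer of $\cH$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:delay-upper}]
By Lemma~\ref{lem:window}, it suffices to apply Proposition~\ref{pro:algo} to
$\cH$ and $\cN$. Here $K\le2n(2k+2)^n(2k+W)$, so
$K^n=2^{O(n^2\log(2k+2)+n\log W)}$ is singly exponential in the size of the
input.
\end{proof}

\subsection{Lower bound}

\begin{theorem}\label{thm:delay-lower}
For each fixed $k\ge0$, $k$-delay determinizability is \EXP-hard.
\end{theorem}
\begin{proof}
We reuse $\cE$ and $\cT$ from Section~\ref{sec:game}, now taking their product.
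Assign distinct multiples $\theta(p)$ of $2k+1$ to the states $p$ of $\cE$,
using $0,2k+1,2(2k+1),\dots$ and giving $0$ to the initial state. Give a product
transition from $(p,m)$ to $(p',m')$ the weight $\theta(p')-\theta(p)$. Every
initial run to $(p,m)$ then has value $\theta(p)$. Add a single final state
$\acc$ and the transitions
\[
  (p,m)\tr{\test\ell}{-\theta(p)}\acc
  \qquad\text{whenever $p$ does not expose $\ell$, or $m=\neg\ell$.}
\]
Call the result $\cN$. It is built in polynomial time, and all its accepting
runs have value $0$. It accepts every word $u\test\ell$ with $u\in Z^*$: if a
run of $\cE$ on $u$ ends in $(y,C)$, we can replace this last $C$ by a clause
that does not contain $\ell$.

Let $\sigma$ be a finite-state safe resolver. Weight its transitions by the same
differences of $\theta$, and let it accept every test after $u$ with weight
$-\theta(\sigma(u))$. This is a $0$-delay determinizer of $\cN$, and hence a
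$k$-delay one. Indeed, on $u\test\ell$, pair its run in $\cE$ with an initial
run of $\cT$ on $u$. If $\sigma(u)$ exposes $\ell$, safety lets us choose the
latter run to end in $\neg\ell$.

Conversely, let $\cD$ be a $k$-delay determinizer of $\cN$. It has an initial
run on every $u\in Z^*$, whose value is within $k$ of some $\theta(p)$. By the
spacing of $\theta$, this $p$ is unique; call it $\sigma(u)$. An accepting run
of $\cN$ that is $k$-close to the run of $\cD$ on $u\test\ell$ must have first
component $\sigma(u')$ after each prefix $u'$ of $u$. Hence $\sigma$ is a
resolver. If $\sigma(u)$ exposes $\ell$, the second component after $u$ must be
$\neg\ell$, so $\ell$ is false after $u$. Thus $\sigma$ is safe, and
Lemma~\ref{lem:resolver} concludes the proof.
\end{proof}

\section{Further research directions}

Our proof leaves open the question, raised in~\cite{FJLPR17}, of the exact
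complexity of deciding whether the regret is finite. The automata built for
Theorem~\ref{thm:regret-lower} all have regret at most $r+1$, so they give no
lower bound for that problem. It would be interesting to know whether $\cM_B$
can be replaced by a smaller automaton when only finiteness is at stake, and
whether jumping runs are useful for other measures, such as discounted sums.

\end{document}
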